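\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sv}{\mathrm{sv}}

\begin{document}

\title{On the localization of maximizing measures for countable Markov shifts: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bissacot and Freire proved that a coercive potential with summable variations on an irreducible countable Markov shift has maximizing measures, all supported on one subshift over a finite alphabet. We obtain this conclusion on any countable Markov shift from one inequality, $\Delta(f)>2D(f)$, between a gap at infinity and the asymptotic distortion of $f$. Their theorem is a case of $\Delta=\infty$, $D=0$. The constant $2$ is optimal. For summable variations, $\Delta(f)>0$ is necessary and sufficient for maximizing measures to survive small perturbations at infinity. We also show that the conclusion holds on an open and dense set of potentials, and deduce Contreras' theorem on typical periodic optimization for every countable Markov shift, with no coercivity assumption.
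\end{abstract}

\section{Introduction}

Ergodic optimization asks which invariant probabilities of a dynamical system give the largest integral to a function $f$; see \cite{Jen}. For a continuous $f$ on a compact space such \emph{maximizing measures} always exist. Without compactness there may be none, and those that exist need not have compact support.

We work with the shift $\sigma$ on a Markov shift $\Sigma=\Sigma_\A(\N)$, and assume only that it has a periodic point. A \emph{potential} is a continuous $f:\Sigma\to\R$ such that
\[
\beta(f):=\sup\Big\{\int f\,d\mu:\ \mu \text{ an invariant probability},\ f\in L^1(\mu)\Big\}
\]
is finite. We say that $f$ is \emph{localized in} a finite set $\mathcal A\subset\N$ if it has a maximizing measure and all its maximizing measures are supported in $\Sigma_\A(\mathcal A)$. It is \emph{localized} if this holds for some finite $\mathcal A$. When $\A$ is irreducible, one can add connecting words to $\mathcal A$ so that $\A|_{\mathcal A\times\mathcal A}$ is irreducible too.

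The main theorem of Bissacot and Freire \cite{BF} says that $f$ is localized if $\A$ is irreducible, $f$ has summable variations, and $f$ is \emph{coercive}, that is, $\sup f|_{[i]}\to-\infty$. We replace these hypotheses by a comparison of two numbers. Let $\chi_N$ be the indicator function of $\{x_0\ge N\}$. The \emph{gap at infinity} of $f$ is
\[
\Delta(f):=\sup\Big\{t\ge0:\ \lim_{N\to\infty}\beta(f+t\chi_N)=\beta(f)\Big\}.
\]
The \emph{asymptotic distortion} of $f$ is $D(f):=\lim_{k\to\infty}D_k(f)$, where
\[
D_k(f):=\sup\big\{|S_nf(x)-S_nf(y)|:\ n\ge1,\ x_i=y_i\text{ for }0\le i<n+k\big\}
\]
and $S_nf=\sum_{i<n}f\circ\sigma^i$. So $D(f)<\infty$ is Bowen's condition, and $D(f)=0$ is Walters' condition. Our main result is the following.

\begin{theorem}\label{main}
Every potential with $\Delta(f)>2D(f)$ is localized. More precisely, if $0<t<\Delta(f)-2D(f)$, then there is $N$ such that
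\begin{equation}\label{penalty}
\int f\,d\mu\le\beta(f)-t\,\mu\{x_0\ge N\}
\end{equation}
for every invariant probability $\mu$ with $f\in L^1(\mu)$.
\end{theorem}

The potentials of \cite[Theorem 1]{BF} have $\Delta(f)=\infty$ and $D(f)=0$ (Remark \ref{coercive}). Example \ref{ex1} shows that Theorem \ref{main} fails when $\Delta(f)=2D(f)>0$. Example \ref{ex2} shows that no non-summable bound on the variations is enough, even for coercive $f$. Under Walters' condition the hypothesis is simply $\Delta(f)>0$, and the next theorem identifies $\Delta(f)$ as an exact threshold.

\begin{theorem}\label{threshold}
Let $f$ be a potential.
\begin{enumerate}
\item[(a)] If $t>\Delta(f)$, then for every $N$ there is a non-decreasing function $h$ of $x_0$, with $0\le h\le t\chi_N$, such that $f+h$ has no maximizing measure.
\item[(b)] If $D(f)=0$ and $0<t<\Delta(f)$, then there is $N$ such that, for every continuous $h$ with $|h|\le t\chi_N$, the potential $f+h$ is localized and has the same maximizing measures as $f$.
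\end{enumerate}
\end{theorem}

The gap can often be computed. Following \cite{RV,Vel}, let $\beta_\infty(f)$ be the supremum of $\limsup_n\int f\,d\mu_n$ over all sequences of invariant probabilities with $f\in L^1(\mu_n)$ and $\mu_n([a])\to0$ for every symbol $a$. It is $-\infty$ if there is no such sequence. Call $f$ \emph{proper} if, for all $a$, $n$ and $R$, only finitely many $x\in[a]$ satisfy $\sigma^nx=x$ and $S_nf(x)\ge-R$. Every potential is proper when $\Sigma$ has the \emph{$\mathcal F$-property} of \cite{IV}, which means that each $[a]$ contains finitely many points of each period. This covers the shifts that are locally compact or have finite entropy. On any shift, finite pressure and $D_1(f)<\infty$ also imply that $f$ is proper (Remark \ref{pressure}).

\begin{theorem}\label{proper}
If $f$ is a proper potential with $D_1(f)<\infty$, then $\Delta(f)=\beta(f)-\beta_\infty(f)$, and $f$ is localized whenever $\beta_\infty(f)<\beta(f)$. On every shift without the $\mathcal F$-property there is a bounded potential, depending on finitely many coordinates, with $\beta_\infty<\beta$ and no maximizing measure.
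\end{theorem}

In particular, on shifts with the $\mathcal F$-property, the second of the two bounds on $\sup f|_{[j]}$ assumed in \cite[Theorem 2]{BF} can be deleted.

Finally, a typical potential needs no assumption at infinity. Let $\|h\|_\lambda$ be the sum of $\|h\|_\infty$ and the Lipschitz constant of $h$ for the usual metric with parameter $\lambda\in(0,1)$. Let $\mathcal H_\lambda$ be the set of potentials whose variations satisfy $V_n(f)=O(\lambda^n)$ as $n\to\infty$. We give it the topology with basic neighborhoods $\{f+h:\|h\|_\lambda<r\}$.

\begin{theorem}\label{typical}
\begin{enumerate}
\item[(a)] Let $f$ be a potential with $D(f)=0$ and let $\epsilon>0$. There are a function $h_0$ depending on finitely many coordinates, with $\|h_0\|_\lambda\le\epsilon$, a finite set $\mathcal A$ with $\A|_{\mathcal A\times\mathcal A}$ irreducible, and $\rho>0$, such that $f+h_0+h$ is localized in $\mathcal A$ for every continuous $h$ with $\|h\|_\infty+D_1(h)<\rho$.
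\item[(b)] There is an open and dense subset of $\mathcal H_\lambda$ on which the maximizing measure exists, is unique, is supported on a periodic orbit, and is a locally constant function of the potential.
\end{enumerate}
\end{theorem}

\begin{corol}\label{interior}
Give the potentials with summable variations the topology defined by $\|h\|_\sv=\|h\|_\infty+\sum_{n\ge1}V_n(h)$. The set of potentials that have a maximizing measure and the set of localized potentials have the same interior, and this interior is dense.
\end{corol}

This interior is contained in $\{\Delta>0\}$, and one might hope that the two sets are equal. Example \ref{ex3} disproves this. So Theorem \ref{threshold}(b) cannot be extended to all small perturbations.

Localization for finitely primitive shifts goes back to \cite{JMU,BG}. After \cite{BF}, Velozo \cite{Vel} proved existence on transitive shifts when $\beta_\infty(f)<\beta(f)$, for uniformly continuous $f$ that is bounded above and has finite pressure and $V_2(f)<\infty$. Garibaldi, Gomes and Sobottka \cite{GGS} proved existence for upper semicontinuous $f$, bounded above, with $\limsup_i\sup f|_{[i]}<\beta(f)$. Their class of shifts includes the transitive Markov shifts with the $\mathcal F$-property, and they obtain a finite alphabet if in addition $\sup f\le\beta(f)$. For Markov shifts and $D_1(f)<\infty$, Theorem \ref{proper} turns both existence results into localization, without that additional assumption. Freire and Gonschorowski \cite{FG} proved existence for coercive subadditive families on arbitrary subshifts, and raised the questions of locating the measures and weakening coercivity. These three papers need less regularity than we do for existence. By Example \ref{ex2}, localization fails in their generality.

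Theorem \ref{typical}(b) extends, and uses, Contreras' theorem \cite{Con}. The closest earlier result is due to Garibaldi and Gomes \cite{GG}. On a transitive shift, they approximate in $\|\cdot\|_\sv$ any locally H\"older potential that already has a compactly supported maximizing measure by one with at most one maximizing measure, which is periodic. They obtain existence under coercivity or a further condition on the shift. We need none of these hypotheses, and we get an open and dense set in the stronger norm. There is no conflict with the failure of typical periodic optimization for the Gauss map \cite{HJL}, where the perturbations must be H\"older on the interval.

As in \cite{BF}, our proofs cut and paste periodic orbits. There, one removes the large symbols from an orbit. For Theorem \ref{main} we keep them and shorten the rest of the orbit, until they occupy a definite proportion of the period. The shortening uses a finite version of the Ma\~n\'e potential \cite{CLT,GG}. The proof of Theorem \ref{threshold}(a) is modelled on the arguments behind James' weak compactness theorem and Simons' inequality \cite{Sim}.

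Section 2 fixes the notation. Section 3 proves Theorems \ref{main} and \ref{proper}, Section 4 proves Theorem \ref{threshold}, and Section 5 proves Theorem \ref{typical} and Corollary \ref{interior}. The examples are in Section 6.

\section{Setting and notation}

Let $\N=\{0,1,\dots\}$ and $\A:\N\times\N\to\{0,1\}$. For $\mathcal A\subset\N$, the space $\Sigma_\A(\mathcal A)$ consists of the sequences $(x_i)_{i\ge0}$ in $\mathcal A$ with $\A(x_i,x_{i+1})=1$ for all $i$. It is compact when $\mathcal A$ is finite. The metric is $d(x,y)=\lambda^{\min\{i:\,x_i\ne y_i\}}$. The cylinder $[w]$ is the set of points of $\Sigma$ that begin with the word $w$, and $w$ is \emph{admissible} if $[w]\ne\emptyset$. Periods are not required to be minimal. When we integrate a potential against a measure, the measure is an invariant probability for which the potential is integrable.

The $n$-th variation $V_n(f)$ is the supremum of $|f(x)-f(y)|$ over pairs that share their first $n$ symbols. Summable variations means $\sum_{n\ge1}V_n(f)<\infty$. For $k\ge1$, the numbers $D_k(f)$ are non-increasing in $k$ and subadditive in $f$, and
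\[
D_k(f)\le\sum_{n>k}V_n(f).
\]
In particular, adding a function of the first $k$ coordinates does not change $D_k$. We write $\bar f=f-\beta(f)$.

The number $\beta(f+t\chi_N)$ lies in $[\beta(f),\beta(f)+t]$. It is non-increasing in $N$ and non-decreasing in $t$. Hence it tends to $\beta(f)$ as $N\to\infty$ for every $0\le t<\Delta(f)$. Note that \eqref{penalty} is equivalent to $\beta(f+t\chi_N)=\beta(f)$.

\begin{remark}\label{coercive}
If $f$ is coercive and bounded above, then $\Delta(f)=\infty$. Indeed, put $B=\sup f^+$ and choose $R_N\to\infty$ with $f\le-R_N$ on $\{x_0\ge N\}$. Then $R_N\chi_N\le B-f$, so for $R_N>t$ we have
\[
\beta(f+t\chi_N)\le\beta(f)+t\,(B-\beta(f))/R_N .
\]
A coercive $f$ with summable variations is bounded above and has $D(f)=0$.
\end{remark}

\begin{remark}\label{pressure}
Suppose that $D_1(f)<\infty$ and that infinitely many $x\in[a]$ of period $n$ have $S_nf(x)\ge-R$. The free concatenations of $r$ of the words $x_0\dots x_{n-1}$ give an invariant measure with entropy $(\log r)/n$ and $\int f\,d\mu\ge-(R+D_1(f))/n$. As $r$ is arbitrary, the pressure is infinite.
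\end{remark}

\begin{definition}
Fix $k\ge1$.
\begin{enumerate}
\item[i)] A \emph{path} of length $|u|=n\ge1$ is an admissible word $u=u_0\dots u_{n+k-1}$. It goes from the word $u_0\dots u_{k-1}$ to the word $u_n\dots u_{n+k-1}$. If $v$ starts where $u$ ends, the path $uv$ is obtained by overlapping these $k$ symbols, and $|uv|=|u|+|v|$.
\item[ii)] A path is \emph{closed} if it ends where it starts. It then defines the periodic point $(u_0\dots u_{n-1})^\infty\in[u]$.
\item[iii)] The \emph{weight} of $u$ for a function $g$ with $D_k(g)<\infty$ is $\omega_g(u)=\sup_{[u]}S_{|u|}g$.
\item[iv)] Given $N$, the path $u$ is \emph{high} if one of $u_0,\dots,u_{|u|-1}$ is at least $N$. Otherwise it is \emph{low}.
\end{enumerate}
\end{definition}

If the closed path $u^1\cdots u^r$ has length $n$ and defines the point $x$, then
\begin{equation}\label{sum}
\sum_{i=1}^r\omega_g(u^i)-rD_k(g)\le S_ng(x)\le\sum_{i=1}^r\omega_g(u^i).
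\end{equation}

Let $W$ be a finite set of admissible words with $k$ symbols, and $[W]=\bigcup_{w\in W}[w]$. A periodic orbit that meets $[W]$ can be cut at each of its visits to $[W]$. This writes one period as a cyclic concatenation of paths, which we call its \emph{passages}. Suppose that $m=S_n\chi_N(x)\ge1$, where $n$ is the period. Then there are between $1$ and $m$ high passages. A \emph{low run} is a maximal concatenation of cyclically consecutive low passages. There are no more low runs than high passages.

\section{Proof of the localization results}

We first reduce the problem to periodic orbits.

\begin{lemma}\label{periodic}
If $D(f)<\infty$, then $\beta(f)$ is the supremum of the averages of $f$ over periodic orbits.
\end{lemma}
\begin{proof}
Call this supremum $b$, so that $b\le\beta(f)$. Fix $k$ with $D_k(f)<\infty$ and an invariant $\mu$ with $f\in L^1(\mu)$. Almost every $x$ returns infinitely often to $[x_0\dots x_{k-1}]$. At a return time $n$ the path $x_0\dots x_{n+k-1}$ is closed, so $S_nf(x)\le nb+D_k(f)$. Birkhoff's theorem gives $\int f\,d\mu\le b$.
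\end{proof}

Fix a potential $f$, an integer $k$ with $D_k=D_k(f)<\infty$, and a finite set $W$ as above. Write $\omega=\omega_{\bar f}$. Call $w,w'\in W$ \emph{linked} if some periodic orbit meets both $[w]$ and $[w']$. For such a pair put
\[
\Phi(w,w')=\sup\{\omega(u):\ u\text{ is a path from }w\text{ to }w'\}.
\]
This number is finite. Indeed, fix a path $v$ from $w'$ to $w$. Periodic sums of $\bar f$ are non-positive, so \eqref{sum} gives $\omega(u)+\omega(v)\le2D_k$.

Given $\eta>0$, choose for each ordered linked pair one path from $w$ to $w'$ of weight at least $\Phi(w,w')-\eta$. We call these finitely many paths the \emph{shortcuts}.

\begin{lemma}\label{surgery}
Let $x$ have period $n$. In one period of $x$, take at most $m$ non-overlapping segments that start and end in $W$, and replace each by the shortcut with the same ends. The resulting point $y$, of period $n'$, satisfies
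\[
S_{n'}\bar f(y)\ge S_n\bar f(x)-m(2D_k+\eta).
\]
\end{lemma}
\begin{proof}
We may assume that at least one segment is replaced. The segments and the intervals between them cut the period into at most $2m$ paths. The replacement lowers their total weight by at most $m\eta$. Apply the right inequality of \eqref{sum} to $x$ and the left one to $y$.
\end{proof}

\begin{lemma}\label{local}
If $D(f)<\infty$ and $\beta(f+t\chi_N)=\beta(f)$ for some $t>0$, then $f$ is localized in $\{0,\dots,N-1\}$.
\end{lemma}
\begin{proof}
By \eqref{penalty}, a maximizing measure gives no mass to $\{x_0\ge N\}$. By invariance it is supported in $\Sigma_\A(\{0,\dots,N-1\})$. It remains to prove existence.

Fix $k$ with $D_k<\infty$. Let $W$ consist of the admissible words with $k$ symbols, all less than $N$, and choose shortcuts with $\eta=1$. Let $\mathcal B$ be the finite set formed by $0,\dots,N-1$ and the symbols of the shortcuts.

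Given $0<\delta<t/(2k)$, Lemma \ref{periodic} provides a point $x$ of period $n$ with $S_n\bar f(x)\ge-\delta n$. By \eqref{penalty}, $m=S_n\chi_N(x)\le\delta n/t$. So $x$ visits $[W]$ at least $n-km\ge n/2$ times per period. Replace each high passage by its shortcut. We get a point $y\in\Sigma_\A(\mathcal B)$ whose period $n'$ is at least the number of passages, so $n'\ge n/2$. By Lemma \ref{surgery},
\[
\frac1{n'}S_{n'}\bar f(y)\ge-2\delta\Big(1+\frac{2D_k+1}{t}\Big).
\]
Since $\delta$ is arbitrary, the measures on $\Sigma_\A(\mathcal B)$ already give the supremum $\beta(f)$. It is attained because this space is compact and $f$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<t<\Delta(f)-2D(f)$. Choose $k$ and $\eta>0$ such that
\[
t':=t+2D_k+2\eta<\Delta(f).
\]
Then $\epsilon_N:=\beta(f+t'\chi_N)-\beta(f)$ tends to $0$. Fix $M$ with $\epsilon_M\le t'/(2k)$. Let $W$ consist of the admissible words with $k$ symbols, all less than $M$. Choose shortcuts for this $\eta$, and let $L$ bound their lengths. Now take $N\ge M$ larger than every symbol of every shortcut, and so large that
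\begin{equation}\label{choice}
\epsilon_N<\frac{\eta}{2(k+L+1)}.
\end{equation}

We claim that $\beta(f+t\chi_N)=\beta(f)$. If not, Lemma \ref{periodic} gives a point $x$ of period $n$ with $S_n(\bar f+t\chi_N)(x)>0$. Since $S_n\bar f(x)\le0$, we have $m:=S_n\chi_N(x)\ge1$.

If the orbit of $x$ misses $[W]$, put $y=x$. Otherwise, let $y$ be obtained by replacing every low run by its shortcut. Let $n'$ be the period of $y$. Neither the low runs nor the shortcuts contribute symbols $\ge N$, and there are at most $m$ replacements. Lemma \ref{surgery} therefore gives
\begin{equation}\label{y}
S_{n'}\chi_N(y)=m,\qquad S_{n'}\bar f(y)>-(t'-\eta)m .
\end{equation}

Next we bound $n'$. Put $m'=S_{n'}\chi_M(y)$. In one period of $y$, at most $Lm$ positions belong to shortcuts, and at most $m$ positions begin a high passage. At any other position $i$ we have $y_i\dots y_{i+k-1}\notin W$, so this word contains a symbol $\ge M$. There are at most $km'$ such positions. Hence
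\[
n'\le(L+1)m+km'.
\]
By the choice of $M$,
\[
S_{n'}\bar f(y)+t'm'\le\epsilon_Mn'\le\frac{t'n'}{2k}.
\]
Together with \eqref{y}, this gives $km'\le km+n'/2$. Consequently $n'\le2(k+L+1)m$. Using \eqref{y} again,
\[
\epsilon_N\ge\frac{S_{n'}\bar f(y)+t'm}{n'}>\frac{\eta m}{n'}\ge\frac{\eta}{2(k+L+1)},
\]
which contradicts \eqref{choice}. This proves \eqref{penalty}, and Lemma \ref{local} shows that $f$ is localized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
If $\mu_n([a])\to0$ for all $a$, then $\int\chi_N\,d\mu_n\to1$. Thus $\beta(f+t\chi_N)\ge\beta_\infty(f)+t$ for every $N$, and $\Delta(f)\le\beta(f)-\beta_\infty(f)$.

Now let $0<t<\beta(f)-\beta_\infty(f)$. We shall find $N$ with $\beta(f+t\chi_N)=\beta(f)$. This gives the opposite inequality and, by Lemma \ref{local}, localization.

Choose $c>0$ with $t+c<\beta(f)-\beta_\infty(f)$. There is $M\ge1$ such that
\begin{equation}\label{far}
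\mu\{x_0<M\}\le1/M\quad\Longrightarrow\quad\int\bar f\,d\mu\le-(t+c),
\end{equation}
since a sequence of counterexamples would contradict the definition of $\beta_\infty(f)$. Take $k=1$ and let $W$ be the set of admissible symbols less than $M$. Choose shortcuts with $\eta=1$, of lengths at most $L$. Let $\Phi^*\ge0$ be an upper bound for the finitely many numbers $\Phi(w,w')$.

Let $u$ be a passage of any periodic orbit. Close it with the shortcut from its end to its beginning. This defines a point $p_u\in[W]$ of period $n_u\in[|u|,|u|+L]$, which visits $[W]$ at most $L+1$ times per period. By \eqref{sum},
\[
\omega(u)\le S_{n_u}\bar f(p_u)+C,
\]
with $C$ independent of $u$. If $|u|\ge M(L+1)$, then \eqref{far} applies to the orbit of $p_u$ and gives $\omega(u)+t|u|\le C-c|u|$.

It follows that the passages with $\omega(u)+t|u|>-\Phi^*$ have bounded length, and that their sums $S_{n_u}\bar f(p_u)$ are bounded below. Since $f$ is proper and $p_u$ determines $u$, there are finitely many such passages. Take $N\ge M$ larger than all their symbols. Every high passage then satisfies $\omega(u)+t|u|\le-\Phi^*$.

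Let $x$ have period $n$. We check that $S_n(\bar f+t\chi_N)(x)\le0$. This is clear if $S_n\chi_N(x)=0$, and it follows from \eqref{far} if the orbit misses $[W]$. In the remaining case there are $r\ge1$ high passages and at most $r$ low runs, each run of weight at most $\Phi^*$. By \eqref{sum}, the sum is at most $-r\Phi^*+r\Phi^*=0$. Lemma \ref{periodic} now gives $\beta(f+t\chi_N)=\beta(f)$.

For the last assertion, suppose that $[a]$ contains infinitely many points of period $n$, and put
\[
f(x)=\max_{0\le i<n}\one_{[a]}(\sigma^ix)-2^{-\max\{x_0,\dots,x_{n-1}\}}.
\]
We have $f<1$ everywhere, while the averages of $f$ on those periodic orbits have supremum $1$. So $\beta(f)=1$ is not attained. On the other hand $\int f\,d\mu\le n\mu([a])$, so $\beta_\infty(f)\le0$.
\end{proof}

\section{Proof that $\Delta(f)$ is the threshold for stability}

\begin{proof}[Proof of Theorem \ref{threshold}]
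(a) Put $t_n=2^{-n}t$, $N_0=N$ and $h_0=0$. We construct integers $N_0<N_1<\cdots$ and functions $h_n=\sum_{j=1}^nt_j\chi_{N_j}$ by induction. Given $h_n$, set
\[
a_n=\beta(f+h_n),\qquad b_n=\lim_{K\to\infty}\beta(f+h_n+t_n\chi_K).
\]
Since $t>\Delta(f)$, we have $\theta:=b_0-a_0>0$. Choose $N_{n+1}>N_n$ with
\[
\beta(f+h_n+t_n\chi_{N_{n+1}})\le b_n+4^{-n-1}\theta .
\]

The function $h_{n+1}$ is the midpoint of $h_n$ and $h_n+t_n\chi_{N_{n+1}}$, and $\beta$ is convex. Hence
\[
a_{n+1}\le\tfrac12\big(a_n+b_n+4^{-n-1}\theta\big).
\]
Also $h_{n+1}+t_{n+1}\chi_K\ge h_n+t_n\chi_K$ for $K\ge N_{n+1}$, so $b_{n+1}\ge b_n$. These two inequalities give
\[
2^{n+1}(b_{n+1}-a_{n+1})\ge2^n(b_n-a_n)-2^{-n-2}\theta .
\]
Therefore $b_n-a_n\ge2^{-n-1}\theta$ for all $n$.

Let $h=\lim h_n$. It is a non-decreasing function of $x_0$, and $0\le h\le t\chi_N$. For $j\ge n$ we have $\beta(f+h)\ge a_j\ge b_j-t_j\ge b_n-t_j$. Thus $\beta(f+h)\ge b_n$.

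Suppose that $\mu$ maximizes $f+h$. Since $h\le h_n+t_n\chi_{N_{n+1}}$,
\[
b_n\le\int(f+h)\,d\mu\le a_n+t_n\,\mu\{x_0\ge N_{n+1}\}.
\]
So $\mu\{x_0\ge N_{n+1}\}\ge\theta/(2t)$ for every $n$. This is impossible, because these sets decrease to the empty set.

(b) Choose $t'$ with $t<t'<\Delta(f)$, and let $N$ be given by Theorem \ref{main} for $t'$. If $|h|\le t\chi_N$, then
\[
\int(f+h)\,d\mu\le\beta(f)-(t'-t)\,\mu\{x_0\ge N\}.
\]
The potential $f$ has a maximizing measure carried by $\{x_0<N\}$, where $h=0$. Hence $\beta(f+h)=\beta(f)$. The maximizing measures of both potentials are carried by that set, on which the potentials agree.
\end{proof}

\section{Proof that localization is typical}

The idea is to make one cylinder $[w]$ unavoidable, by a very small perturbation, and then to penalize the large symbols. All the cuts can then be made at $w$, where they cost less than the penalty.

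\begin{proof}[Proof of Theorem \ref{typical}(a)]
Put $t=\epsilon/10$. Choose $k$ with $D_k(f)\le t/2$, and put $\eta=t\lambda^k$. By Lemma \ref{periodic}, some periodic orbit has $f$-average greater than $\beta(f)-\eta$. Let $w^1,\dots,w^r$ be the distinct words with $k$ symbols that occur in it. Put $U_0=\emptyset$ and $U_i=[w^1]\cup\dots\cup[w^i]$. Then $\beta(f+\eta\one_{U_r})>\beta(f)$, so for some $i$
\[
c:=\beta(f+\eta\one_{U_i})-\beta(f+\eta\one_{U_{i-1}})>0 .
\]
Write $w=w^i$, $f_1=f+\eta\one_{U_i}$ and $b=\beta(f_1)$. With this notation,
\begin{equation}\label{unavoidable}
\beta(f_1-\eta\one_{[w]})=b-c .
\end{equation}

Let $\rho=\min\{c/4,t/2\}$. Choose a periodic orbit with $f_1$-average at least $b-\rho$, and take $N$ larger than its symbols and those of $w$. Define
\[
h_0=\eta\one_{U_i}-4t\chi_N .
\]
Then $\|h_0\|_\lambda\le2\eta\lambda^{-k}+8t=\epsilon$.

Let $h$ be continuous with $\|h\|_\infty+D_1(h)<\rho$. Put
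\[
g=f+h_0+h,\qquad G=g+t\chi_N-\beta(g).
\]
We have $D_k(G)\le t$. The periodic orbit chosen last shows that $\beta(g)\ge b-2\rho$, so $G\le f_1-b+3\rho-3t\chi_N$. Using \eqref{unavoidable}, $\eta\le t$ and $c\ge4\rho$, we get
\begin{equation}\label{G}
\int G\,d\mu\le t\,\mu([w])-3t\int\chi_N\,d\mu-\rho .
\end{equation}

We claim that $S_nG(x)\le0$ for every $x$ of period $n$. If $S_n\chi_N(x)=0$, this follows from the definition of $\beta(g)$. If the orbit misses $[w]$, it follows from \eqref{G}. Otherwise, cut the orbit using $W=\{w\}$. All its passages and low runs are now closed paths.

The periodic point $p$ defined by a high passage $u$ visits $[w]$ exactly once per period and contains a symbol $\ge N$. By \eqref{G}, $S_{|u|}G(p)\le t-3t$, and so $\omega_G(u)\le-t$. The periodic point defined by a low run $v$ has no symbol $\ge N$. Its $G$-sum is therefore non-positive, and $\omega_G(v)\le t$. There are no more low runs than high passages, so \eqref{sum} proves the claim.

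By Lemma \ref{periodic}, $\beta(g+t\chi_N)=\beta(g)$. By Lemma \ref{local}, $g$ is localized in $\{0,\dots,N-1\}$. A maximizing measure for $g$ has $\int G\,d\mu=0$, so it gives positive mass to $[w]$ by \eqref{G}. Let $\mathcal A$ be the irreducible component of the restriction of $\A$ to $\{0,\dots,N-1\}$ that contains the first symbol of $w$. It does not depend on $h$. Every ergodic maximizing measure is supported in $\Sigma_\A(\mathcal A)$. By ergodic decomposition, so is every maximizing measure.
\end{proof}

We use the following case of Contreras' theorem \cite{Con}. \emph{If $K$ is an irreducible one-sided subshift of finite type over a finite alphabet, there is an open and dense set $\mathcal O$ of Lipschitz functions on $K$, each of which has a unique maximizing measure, supported on a periodic orbit.}

\begin{proof}[Proof of Theorem \ref{typical}(b)]
Let $f\in\mathcal H_\lambda$ and $\epsilon>0$. Then $D(f)=0$, so part (a) provides $h_0$, $\mathcal A$ and $\rho$. Put $K=\Sigma_\A(\mathcal A)$. We have
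\[
\|h\|_\infty+D_1(h)\le\|h\|_\sv\le\|h\|_\lambda/(1-\lambda).
\]
So for $\|h\|_\lambda<(1-\lambda)\rho$, the maximizing measures of $f+h_0+h$ are those of its restriction to $K$. This restriction is Lipschitz.

A Lipschitz function on $K$ extends to $\Sigma$ with the same norm, by McShane's extension followed by truncation. We can therefore choose $h$ with $\|h\|_\lambda<\min\{\epsilon,(1-\lambda)\rho\}$ such that $(f+h_0+h)|_K\in\mathcal O$. Restriction to $K$ is continuous. Hence every $g$ in a small ball around $f+h_0+h$ has a unique maximizing measure $\mu_g$, supported on a periodic orbit in $K$.

By uniqueness and compactness, $g\mapsto\mu_g$ is weak* continuous on this ball. Its image is a connected and countable subset of a metrizable space, so it is a single point. The union of all the balls obtained in this way is the required open and dense set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interior}]
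The function $h$ in Theorem \ref{threshold}(a) has $\|h\|_\sv\le t$. So every $f$ in the interior of the first set has $\Delta(f)>0$, and is localized by Theorem \ref{main}. This shows that the two interiors coincide. Density follows from Theorem \ref{typical}(a) and the inequalities between norms displayed above.
\end{proof}

\section{The case of the full shift: sharpness}

Throughout this section $\Sigma=\N^\N$.

\begin{example}[The constant $2$ is optimal]\label{ex1}
Define
\[
f(x)=\begin{cases}
-2+\one_{[j0^j]}(x)&\text{if }x_0=j\ge2,\\
1/j&\text{if }x\in[1^nj]\text{ with }j\ge2\text{ and }1\le n\le j,\\
0&\text{otherwise.}
\end{cases}
\]
This function is locally constant away from $1^\infty$, and $0\le f\le1/n$ on $[1^n]$. So it is continuous.

Suppose that $x$ and $y$ share the symbols $x_0\dots x_n$. For $i<n$, the values $f(\sigma^ix)$ and $f(\sigma^iy)$ can differ only if $x_i\dots x_n$ is $j0\dots0$ with $j\ge2$, or is $1\dots1$. If $x_n=0$, this concerns at most one index, and the difference is at most $1$. If $x_n=1$, the terms concerned have a sum in $[0,1]$ for both points. Hence $D(f)\le D_1(f)\le1$.

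In a periodic orbit, consider an occurrence of $j\ge2$ preceded by exactly $p$ ones and followed by exactly $q$ zeros. Together with these blocks it contributes
\[
-2+\one_{\{q\ge j\}}+\frac{\min\{p,j\}}{j}\le\min\Big\{0,\,-2+\frac{p+q}{j}\Big\}
\]
to the sum of $f$, and all other terms vanish. By Lemma \ref{periodic}, $\beta(f)=0$ and $\beta(f+2\chi_N)\le1/N$ for $N\ge2$. Thus $\Delta(f)\ge2$.

The orbit of $(j0^j1^j)^\infty$ is maximizing for every $j\ge2$, so $f$ is not localized. Theorem \ref{main} then forces $\Delta(f)=2$ and $D(f)=1$.
\end{example}

\begin{example}[Summability cannot be relaxed]\label{ex2}
Let $v_0\ge v_1\ge\cdots>0$ tend to $0$, with $\sum v_n=\infty$. We construct a coercive potential with $V_n(f)\le v_n$ for all $n\ge1$, none of whose maximizing measures has compact support.

Choose powers of two $2\le n_1<n_2<\cdots$ such that
\[
c_j:=2^{-j}\sum_{n<n_j}\big(v_n-\tfrac12v_{n_j}\big)\ge j .
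\]
This is possible because each term is at least $v_n/2$. Let $\tau_j(x)=\inf\{n\ge0:x_n=j\}$, and put
\[
f_j=2^{-j}v_{\tau_j}\one_{\{\tau_j<n_j\}}-c_j\one_{[j]},\qquad f=\sum_{j\ge1}f_j .
\]
Then $f(x)\le v_0-x_0$, so $f$ is coercive. If $x$ and $y$ share their first $n\ge1$ symbols, then $\tau_j(x)$ and $\tau_j(y)$ are equal or are both at least $n$. Hence $V_n(f)\le v_n$.

Fix $j$ and an invariant $\mu$, and put $p_n=\mu\{\tau_j=n\}$. We have $p_n\le p_0$ and $\sum p_n\le1$. Therefore
\[
2^j\int f_j\,d\mu=\sum_{n<n_j}\big(v_n-\tfrac12v_{n_j}\big)(p_n-p_0)+\tfrac12v_{n_j}\sum_{n<n_j}p_n\le\tfrac12v_{n_j},
\]
with equality exactly when $p_n=1/n_j$ for all $n<n_j$.

One measure gives equality for all $j$ at once. Take a Haar-distributed $2$-adic integer $\xi$. Set $x_n=j$ if $\xi+n\equiv n_j/2\pmod{n_j}$, and $x_n=0$ if there is no such $j$. These residue classes are disjoint, and the law of $x$ is invariant and has the required values of $p_n$. It integrates $f$, since $c_j/n_j\le2^{-j}v_0$.

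So maximizing measures exist, and each of them has $\mu([j])=1/n_j>0$ for every $j\ge1$.
\end{example}

The last example borrows the idea of Whitney's function that is not constant on an arc of critical points \cite{Whi}. Mather \cite{Mat} used such functions to build Aubry sets; see \cite{Ber} for the related question of semicontinuity.

\begin{example}[The condition $\Delta>0$ is not open]\label{ex3}
We construct a bounded $f$ with summable variations and $\Delta(f)\ge1$ that is a $\|\cdot\|_\sv$-limit of potentials without maximizing measures.

Use the maximum norm on $\R^2$. Let $\kappa:[0,1]\to[0,1]^2$ be the standard parametrization of the von Koch curve from $(0,0)$ to $(1,0)$. It is continuous and satisfies $|s-s'|\le C|\kappa(s)-\kappa(s')|^\gamma$, with $\gamma=\log4/\log3>1$. Identify the symbols $0,1,2,3$ with $(0,0),(1,0),(0,1),(1,1)$. Let $\hat x$ be obtained from $x$ by changing the first symbol $\ge4$, if there is one, and all later symbols to $1$. Put
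\[
I_n(x)=\big\{s\in[0,1]:\ |\hat x_0+\dots+\hat x_{m-1}-m\kappa(s)|\le2\text{ for }1\le m\le n\big\}.
\]
These compact sets are nested, $I_0(x)=[0,1]$, and $I_n(x)$ has diameter at most $\delta_n:=C(4/n)^\gamma$ for $n\ge1$. Let $u(x)$ be the least point in the intersection of the non-empty sets $I_n(x)$.

If $x$ and $y$ share $n$ symbols, then $u(x)$ and $u(y)$ are equal or both lie in $I_n(x)$. So $V_n(u)\le\delta_n$, which is summable. Also $u=1$ on $\{x_0\ge4\}$. Define
\[
f=-(u\circ\sigma-u+\chi_4)^+ .
\]
Then $f$ has summable variations, $f\le0$, $f(0^\infty)=0$, and $f+\chi_4\le u-u\circ\sigma$. Hence $\beta(f+\chi_4)=\beta(f)=0$ and $\Delta(f)\ge1$.

Given $\eta>0$, choose $k$ with $\delta_k\le\eta/3$. Then choose an integer $T\ge3/\eta$ such that $|\kappa(s)-\kappa(s')|\le1/k$ whenever $|s-s'|\le k/T$. Put
\[
s_n=\min\{n/T,1\},\qquad y_n=\sum_{i<n}\kappa(s_i),\qquad z_n=\lfloor y_{n+1}\rfloor-\lfloor y_n\rfloor\in\{0,1\}^2,
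\]
with integer parts taken coordinatewise. For $n\ge T$, $z_n$ is the symbol $1$. By the choice of $T$ we have $s_n\in I_k(\sigma^nz)$, so $|u(\sigma^nz)-s_n|\le\eta/3$.

For $j\ge4$ consider $x=(jz_0\dots z_{T-1})^\infty$. We have $u(\sigma^{n+1}x)=u(\sigma^nz)$ for $0\le n\le T$. It follows that $f(x)=-u(z)\ge-\eta/3$, and that $f\ge-2\eta/3-1/T\ge-\eta$ at the other points of the orbit.

Thus $f_\eta=\min\{f+\eta,0\}$ vanishes on these orbits, for every $j\ge4$. Consequently $\beta(f_\eta)=0$ and $\beta(f_\eta+t\chi_N)\ge t/(T+1)$ for all $N$, so $\Delta(f_\eta)=0$. By Theorem \ref{threshold}(a), there are potentials arbitrarily close to $f_\eta$ with no maximizing measure.

Finally, $f_\eta-f=\min\{\eta,-f\}$ takes values in $[0,\eta]$, and its $n$-th variation is at most $\min\{\eta,V_n(f)\}$. By dominated convergence, $\|f_\eta-f\|_\sv\to0$ as $\eta\to0$.
\end{example}

\end{document}
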